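# Greedy Guards Suffice

Claude

*Autonomous unpublished manuscript*

### Completeness of Programmatic Strategy Synthesis for Maximal Expected Outcomes

**Abstract.** Batz, Biskup, Katoen, and Winkler resolve nondeterminism in probabilistic programs by keeping only the branches that look best according to given loop invariants. For maximizing, they prove this complete when all strategies terminate almost surely and the postexpectation is bounded. We remove both restrictions without changing the transformation. For every program and every $\varepsilon>0$, there are rational-valued invariants for which *every* remaining strategy attains a $(1-\varepsilon)$-fraction of the maximal expected outcome, from every state where that outcome is finite. A second pass makes all remaining strategies optimal wherever some determinization is optimal. The invariants for the first result can be computed from an oracle for the optimal values. The core is a strengthening of Ornstein's theorem for finitely branching Markov decision processes. We also show that the second pass is necessary and that no number of passes handles arbitrary thresholds.

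## 1 Introduction

*Nondeterministic probabilistic programs* describe Markov decision processes (MDPs), usually infinite ones, whose choices a controller has to resolve. Batz et al. [1] resolve these choices in the program text. Their transformation uses loop invariants to compute how much each branch promises, and disables all but the most promising branches. Their main theorem says that, under suitable verification conditions, every determinization of the output meets the bound promised by the invariants.

For minimizing an expected outcome, suitable invariants always exist. For maximizing, [1, §6] shows this only for demonically almost-surely terminating programs with bounded postexpectations. We study the general case:

> *Given any program and any postexpectation, are there loop invariants whose greedy guards force a maximal, or nearly maximal, expected outcome?*

**Knowing When to Stop.** A gambler who owns $x$ coins may leave or place a bet:
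$$C_{\mathrm{bet}}\;=\;\mathtt{while}\ c=0\to\big\{\ c:=1\ \ \square\ \ \big(\{x:=2x+1\}\,[\tfrac12]\,\{x:=0;\ c:=1\}\big)\ \big\}.$$
Betting $k$ times and then leaving yields $x+1-2^{-k}$ coins on average. The supremum over all strategies is $x+1$. With this exact value as the invariant, betting always looks better than leaving. The transformed program then bets until it loses, and yields $0$.

Ornstein's theorem [12] guarantees that nearly optimal memoryless strategies exist. It does not say that they can be obtained by comparing branches under one invariant, which is all the transformation does.

**Contributions.**

- **Completeness up to any relative error.** One pass of the transformation achieves $(1-\varepsilon)$-optimality from all states of finite value at once (Theorem 3.1(1)). Loops may be nested and may diverge, and postexpectations may be unbounded.
- **Exact completeness in two passes.** Two passes also achieve optimality from every such state where some determinization does (Theorem 3.1(2)).
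- **A greedy Ornstein theorem.** In a finitely branching MDP with finite values, there is one function all of whose greedy strategies are uniformly nearly optimal (Theorem 5.1). It can be computed from the values (Theorem 3.1(3)).
- **Matching impossibility results** for the number of passes, the class of thresholds, finiteness, and computability (Section 6.4).

**Limitations and Assumptions.** We use the language of [1], which has countably many states and finite branching. One might hope that the transformation meets *every* threshold that some determinization meets. We prove that this is false. Nothing is guaranteed at states of infinite value, which is also unavoidable. Our algorithm is an unbounded search, and we make no claim about its efficiency.

**Paper Structure.** Section 2 recalls the framework and Section 3 states the main theorem. Section 4 gives the verification conditions and Section 5 constructs the invariants. Section 6 proves the main theorem and its limits. Sections 7–9 contain a case study, related work, and the conclusion.

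## 2 Programs and Weakest Preexpectations

### 2.1 Syntax and Semantics

Programs in $\mathsf{pGCL}$ act on a countable set of states $\sigma$. An *expectation* maps states to $[0,\infty]$. Functions are compared pointwise, $0\cdot\infty=0$, and $[\varphi]$ is the indicator of a predicate $\varphi$. The table lists the program constructs with their *angelic weakest preexpectations*.

| $C$ | $\mathsf{awp}[C](f)$ |
|---|---|
| $\mathtt{skip}$ | $f$ |
| $x:=E$ | $f[x\mapsto E]$ |
| $C_1;C_2$ | $\mathsf{awp}[C_1](\mathsf{awp}[C_2](f))$ |
| $\mathtt{if}\ \varphi_1\to\{C_1\}\ \square\ \varphi_2\to\{C_2\}$ | $\sigma\mapsto\max\{\mathsf{awp}[C_i](f)(\sigma)\mid\sigma\models\varphi_i\}$ |
| $\{C_1\}[p]\{C_2\}$ | $p\cdot\mathsf{awp}[C_1](f)+(1-p)\cdot\mathsf{awp}[C_2](f)$ |
| $\mathtt{while}\ \varphi\to\{B\}$ | $\mathrm{lfp}\ X.\ [\varphi]\cdot\mathsf{awp}[B](X)+[\neg\varphi]\cdot f$ |

In a guarded choice, $\varphi_1\vee\varphi_2$ must be valid. We write $C_1\,\square\,C_2$ if both guards are $\mathsf{true}$. The *demonic* transformer $\mathsf{dwp}$ uses $\min$ in place of $\max$.

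An *implementation* of $C$ is a program obtained by strengthening the guards of guarded choices. It is a *determinization* if the two guards of each choice are disjoint. In that case $\mathsf{awp}$ and $\mathsf{dwp}$ agree and are written $\mathsf{wp}$. Every determinization $C'$ of $C$ satisfies $\mathsf{dwp}[C](f)\le\mathsf{wp}[C'](f)\le\mathsf{awp}[C](f)$ [1, §4.1].

### 2.2 The Angelic Transformation

Fix $C$ and $f$. A *point* is a pair $(\ell,\sigma)$, where $\ell$ is a loop of $C$ or the entry label $0$. Let $S$ be the set of points. An *annotation* is a map $X\colon S\to[0,\infty]$. Its component $X_\ell$ is the invariant of loop $\ell$, and $X_0$ is a claimed preexpectation of $C$.

The transformer $\mathsf{awp}^X$, called $\mathsf{awp}^*$ in [1], is defined like $\mathsf{awp}$ except that it returns $X_\ell$ on loop $\ell$. Each subprogram $D$ receives a postexpectation $\mathsf{post}^X(D)$:

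- $C$ receives $f$, and the body of loop $\ell$ receives $X_\ell$.
- The branches of a choice inherit its postexpectation.
- In $D_1;D_2$, the program $D_2$ inherits it and $D_1$ receives $\mathsf{awp}^X[D_2](\mathsf{post}^X(D_2))$.

The transformation $\mathsf{atrans}_X(C,f)$ of [1, §6] keeps a branch $D_i$ of a guarded choice enabled in $\sigma$ iff it was enabled and $\mathsf{awp}^X[D_i](\mathsf{post}^X(D_i))(\sigma)$ is maximal among the enabled branches. We call one application a *pass*.

### 2.3 The MDP on Points

A *system* is a countable set $S$ with a finite nonempty set $A(s)$ of actions for each $s\in S$. An action $a=(r_a,p_a)$ consists of a reward $r_a\in[0,\infty]$ and a finitely supported subdistribution $p_a$ on $S$. Put
$$a(X)=r_a+p_a\cdot X,\qquad TX(s)=\max_{a\in A(s)}a(X),\qquad V=\mathrm{lfp}\,T=\sup_nT^n0,$$
where $p_a\cdot X=\sum_tp_a(t)X(t)$. We call $V$ the *value*. Let $T_{\min}$ be the operator with $\min$ in place of $\max$. An action $a\in A(s)$ is *$X$-greedy* if $a(X)=TX(s)$.

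**Lemma 2.1.** *Given $C$ and $f$, there is a system on the points of $C$ with these properties.*

1. *$(TX)_0=\mathsf{awp}^X[C](f)$, and for each loop $\ell=\mathtt{while}\ \varphi\to\{B\}$,*
$$(TX)_\ell=[\varphi]\cdot\mathsf{awp}^X[B](X_\ell)+[\neg\varphi]\cdot\mathsf{post}^X(\ell).$$
*The operator $T_{\min}$ is described likewise by $\mathsf{dwp}$.*
2. *$V_0=\mathsf{awp}[C](f)$ and $(\mathrm{lfp}\,T_{\min})_0=\mathsf{dwp}[C](f)$.*
3. *The action sets of an implementation are subsets of those of $C$. For a determinization they are singletons.*
4. *The actions of $\mathsf{atrans}_X(C,f)$ at $s$ are $X$-greedy. If $TX(s)<\infty$, they are exactly the $X$-greedy ones.*

*Proof.* A *continuation* $Q$ maps each state to a finite nonempty set of actions. Let $Q_\ell(\sigma)$ contain only the action that moves to $(\ell,\sigma)$ with probability one and reward zero. For a subprogram $D$, define the continuation $A(D,Q)$ by
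$$A(\mathtt{skip},Q)=Q,\qquad A(x:=E,Q)(\sigma)=Q(\sigma[x\mapsto E(\sigma)]),$$
$$A(D_1;D_2,Q)=A(D_1,A(D_2,Q)),\qquad A(\ell,Q)=Q_\ell.$$
For a guarded choice, take the union over the enabled branches. For a probabilistic choice, take all mixtures $p(\sigma)a_1+(1-p(\sigma))a_2$ of one action from each branch.

Hand continuations down to subprograms as we did postexpectations. The program $C$ receives $Q_f(\sigma)=\{(f(\sigma),0)\}$ and the body $B$ of $\ell$ receives $Q_\ell$. Put $A(0,\sigma)=A(C,Q_f)(\sigma)$. Let $A(\ell,\sigma)$ be $A(B,Q_\ell)(\sigma)$ if $\sigma\models\varphi$, and the continuation of $\ell$ at $\sigma$ otherwise.

By induction on $D$, the transformer $\mathsf{awp}^X[D]$ maps $\sigma\mapsto\max_{a\in Q(\sigma)}a(X)$ to $\sigma\mapsto\max_{a\in A(D,Q)(\sigma)}a(X)$, and likewise for minima. This gives (1). Item (2) is Bekić's lemma [2], by which nested least fixpoints agree with the simultaneous one. Item (3) is immediate.

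Item (4) follows by the same induction. The maximizers in a union are the maximizers of those branches whose maximum is largest. A mixture is a maximizer if its components of positive weight are, and the converse holds if the maximum is finite. ∎

## 3 A Bird's Eye View

### 3.1 Problem Statement and Main Result

The maximizing synthesis problem of [1] asks, for a given threshold $g$, for a determinization $C'$ of $C$ with $\mathsf{wp}[C'](f)\ge g$. The transformation solves an instance if *all* determinizations of its output qualify.

Section 4 defines a verification condition $\mathsf{vc}(C',f,I)$. It consists of two fixpoint-free inequalities per loop and implies $I_0\le\mathsf{dwp}[C'](f)$.

Call $C$ and $f$ *computable* if all guards are decidable, and all expressions, all probabilities, and $f$ are computable rational-valued functions. A *value oracle* takes a point $s$ and a rational $\gamma>0$. It either reports that $V(s)=\infty$ or returns a rational $q$ with $q\le V(s)\le(1+\gamma)q$.

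**Theorem 3.1.** *Let $C\in\mathsf{pGCL}$, let $f$ be any expectation, and let $0<\varepsilon<1$. Write $v=\mathsf{awp}[C](f)$.*

1. *There is a rational-valued annotation $I$ such that $C_1=\mathsf{atrans}_I(C,f)$ satisfies $\mathsf{vc}(C_1,f,I)$ and*
$$\mathsf{dwp}[C_1](f)(\sigma)\ \ge\ I_0(\sigma)\ \ge\ (1-\varepsilon)\,v(\sigma)\qquad\text{whenever }v(\sigma)<\infty.$$
2. *There are annotations $I,J$ such that $C_2=\mathsf{atrans}_J(\mathsf{atrans}_I(C,f),f)$ satisfies $\mathsf{vc}(C_2,f,I)$ and the same bound. Moreover, $\mathsf{dwp}[C_2](f)(\sigma)=I_0(\sigma)=v(\sigma)$ whenever $v(\sigma)$ is finite and attained by some determinization of $C$.*
3. *For computable $C,f$ and rational $\varepsilon$, the annotation in (1) and the guards of $C_1$ can be computed from a value oracle, uniformly in $C,f,\varepsilon$. If $V$ is finite, an oracle for the halting problem suffices.*

In particular, let $v$ be finite and suppose that the synthesis problem has a solution for $g$. Then one pass solves it for $(1-\varepsilon)g$. If $g=v$, two passes solve it exactly.

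### 3.2 Finding the Invariant

The obvious candidates for $I$ fail.

- **The value $V$** makes $C_{\mathrm{bet}}$ bet forever. Multiplying the whole annotation by $1-\varepsilon$ leaves these guards unchanged.
- **The value of a nearly optimal strategy** fails too. The strategy "leave once $x\ge N$" has value $x$ for $x\ge N$. Under this invariant a bet promises $x+\frac12$, so the greedy program again never leaves.
- **A discounted value** gives no uniform guarantee when rewards come after arbitrarily long waits.

We build $I$ in stages, fixing finitely many of its values at a time. Each stage surrounds a large finite region by a *wall* of points whose values are lowered by a small fraction $\delta$. Lowering any number of points in this way costs every point at most $\delta V$. If the wall is far enough away, it costs the centre of the region much less than that. This forces greedy strategies starting at the centre to hit the wall rarely. A strict inequality $I<TI$ prevents them from staying inside the region forever.

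## 4 Reasoning with Verification Conditions

The rule in this section is an auxiliary tool. It adapts ideas from [8–11], as explained in Section 8.

**Definition 4.1.** Let $I$ be a finite annotation of $C'$. Then $\mathsf{vc}(C',f,I)$ holds if there are a finite annotation $R$ and a nonincreasing function $d\colon[0,\infty)\to(0,\infty)$ such that
$$I(s)\le a(I)\qquad\text{and}\qquad p_a\cdot R+I(s)\,d\big(R(s)/I(s)\big)\le R(s)\tag{vc}$$
for every point $s$ with $I(s)>0$ and every action $a$ of $C'$ at $s$. △

By Lemma 2.1(1), both conditions are checked by a preexpectation calculation in which loops are replaced by their annotations. For $C'=\mathsf{atrans}_I(C,f)$, the first is the usual subinvariance $I\le TI$. The second concerns only the transformed program, so $C$ itself may have divergent strategies.

**Theorem 4.2.** *If $\mathsf{vc}(C',f,I)$ holds, then $I_0\le\mathsf{dwp}[C'](f)$.*

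*Proof.* Let $L=\mathrm{lfp}\,T_{\min}$ in the system of $C'$, and put $G=\max(I-L,0)$. We show that $G=0$.

For each $s$ with $G(s)>0$, choose an action $a$ with $a(L)=L(s)<\infty$. Then $G(s)\le a(I)-a(L)\le p_a\cdot G$. Let $P$ be the matrix with these rows $p_a$, and with zero rows where $G=0$. Let $\Gamma=I\cdot d(R/I)$ where $G>0$, and $\Gamma=0$ elsewhere.

We have $G\le PG$ and $PR+\Gamma\le R$. Hence $P^nR\le R$ and $\sum_nP^n\Gamma\le R<\infty$, so $P^n\Gamma\to0$ pointwise.

Let $k>0$. Distinguishing whether $R\ge kI$ gives $G\le R/k+\Gamma/d(k)$. Therefore
$$G\le P^nG\le R/k+P^n\Gamma/d(k).$$
Let $n\to\infty$ and then $k\to\infty$. ∎

**Lemma 4.3.** *In a system, put $MZ(s)=\max_{a\in A(s)}p_a\cdot Z$. Suppose that $0<I\le U<\infty$, that $MU\le U$, and that $M^nU\to0$ pointwise. Then some finite $R$ and some $d$ satisfy the second inequality of (vc) for all points and actions.*

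*Proof.* Enumerate the points as $s_1,s_2,\dots$. Choose $0=n_0<n_1<\cdots$ with $M^{n_k}U(s_j)\le2^{-k}$ for $j\le k$. For $n_k\le n<n_{k+1}$ put $w_n=1/(n_{k+1}-n_k)$. Define
$$R=\sum_nw_nM^nU,\qquad d(x)=\frac1{2\,n_{\lfloor2x\rfloor+1}}.$$
The sequence $M^nU$ is nonincreasing, so $R\le\sum_kM^{n_k}U<\infty$.

Fix $s$, and let $k\ge1$ be least with $M^{n_k}U(s)\le U(s)/2$. Each of the first $k-1$ blocks of the sum contributes at least $U(s)/2$ to $R(s)$. Thus $k\le\lfloor2R(s)/I(s)\rfloor+1$. Since $w_n\ge1/n_k$ for $n<n_k$, every $a\in A(s)$ satisfies
$$R(s)-p_a\cdot R\ \ge\ \sum_{n<n_k}w_n\big(M^nU-M^{n+1}U\big)(s)\ \ge\ \frac{U(s)}{2n_k}\ \ge\ I(s)\,d\big(R(s)/I(s)\big).\qquad∎$$

## 5 Constructing the Invariants

Throughout this section, fix a system with $0<V<\infty$ and fix $\varepsilon\in(0,1)$. For a function $I$, put
$$M_IZ(s)=\max\{p_a\cdot Z\mid a\in A(s)\text{ is $I$-greedy}\}.$$

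**Theorem 5.1.** *There is a function $I\colon S\to\mathbb Q$ such that*
$$(1-\varepsilon)V<I<TI\le V\qquad\text{and}\qquad M_I^nV\to0\ \text{ pointwise}.$$

Apply Lemma 4.3 and the proof of Theorem 4.2 to the $I$-greedy actions. It follows that every strategy using only these actions collects an expected reward of at least $I$, from every point.

Every $a\in A(s)$ satisfies $p_a\cdot V\le V(s)$. Hence, for $\delta\ge0$,
$$X\le Y+\delta V\quad\text{implies}\quad TX\le TY+\delta V.\tag{1}$$

### 5.1 Tables

A *table* is a map $h\colon H\to\mathbb Q_{>0}$ with a finite domain $H\subseteq S$. We write $H'$ for the domain of $h'$. Define
$$T_hX=\begin{cases}\min(TX,h)&\text{on }H,\\ TX&\text{elsewhere,}\end{cases}\qquad V_h=\mathrm{lfp}\,T_h=\sup_nT_h^n0.$$
A table is *admissible* if $h>(1-\varepsilon)V$ and $TV_h>h$ on $H$. In that case $V_h=h$ on $H$. The empty table is admissible, and $V_\emptyset=V$.

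**Lemma 5.2 (Domination).** *Let $h'$ extend $h$, let $\delta\ge0$, and suppose that $h'\ge V_h-\delta V$ on $H'\setminus H$. Then $V_h-\delta V\le V_{h'}\le V_h$ on all of $S$.*

*Proof.* The upper bound holds since $T_{h'}\le T_h$. For the lower bound, we show $T_h^n0\le T_{h'}^n0+\delta V$ by induction on $n$. On $H$ and outside $H'$, the induction step follows from (1). On $H'\setminus H$, it follows from (1) together with $T_h^{n+1}0\le V_h\le h'+\delta V$. ∎

Let $h$ be admissible. Since $H$ is finite, $h\ge(1-\theta)V$ on $H$ for some $\theta\in[0,\varepsilon)$. Lemma 5.2, applied to the empty table, gives $V_h\ge(1-\theta)V$ everywhere. So $h$ has a *margin*, that is, a number $\mu>0$ with
$$V_h-\mu V>(1-\varepsilon)V\ \text{ on }S,\qquad TV_h-\mu V>h\ \text{ on }H.$$

**Lemma 5.3 (Walls).** *Let $h$ be admissible with margin $\mu$. Let $0<\delta\le\mu/2$, and let $W\subseteq S\setminus H$ be finite. Then $h$ has an admissible extension $h'$ with $H'\subseteq H\cup W$ such that:*

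1. *$V_h-2\delta V\le V_{h'}\le V_h$ on $S$;*
2. *$V_{h'}\le V_h-\delta V$ on $W$;*
3. *$V_{h'}(s)\ge T_h^m0(s)$ whenever $W$ cannot be reached from $s$ in at most $m$ steps.*

*Proof.* Extend $h$ to a table $k$ on $H\cup W$ by choosing rational values between $V_h-2\delta V$ and $V_h-\delta V$ on $W$. These values exceed $(1-\varepsilon)V$.

The function $V_k$ satisfies item 1 by Lemma 5.2, and item 2 since $V_k\le k$ on $W$. It satisfies item 3 since $T_k^m0(s)=T_h^m0(s)$ for such $s$. By (1), we have $TV_k\ge TV_h-2\delta V>h$ on $H$.

Let $h'$ be the restriction of $k$ to the points where $TV_k>k$. It extends $h$. At each removed point, $\min(TV_k,k)=TV_k$. Thus $V_k$ is a fixpoint of $T_{h'}$, and so $V_{h'}\le V_k$. Conversely, $T_{h'}\ge T_k$ gives $V_{h'}\ge V_k$. Hence $V_{h'}=V_k$, and $h'$ is admissible. ∎

**Corollary 5.4 (Filling).** *Let $h$ be admissible, let $F\subseteq S$ be finite, and let $\gamma>0$. Then $h$ has an admissible extension $h'$ with $F\subseteq H'$ and $V_{h'}\ge V_h-\gamma V$.*

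*Proof.* Apply Lemma 5.3 to a singleton $W=\{w\}$. Item 2 forces $h'\ne h$, so $w\in H'$. Add the missing points of $F$ one at a time, each time with $2\delta\le\gamma/|F|$. ∎

### 5.2 Forcing Greedy Strategies to Finish

Write $\mathrm{succ}(F)$ for the set of one-step successors of $F$ under all actions. Suppose that $F\cup\mathrm{succ}(F)\subseteq H$. Then $h$ determines the greedy actions on $F$, and later extensions of $h$ cannot change them. For $Z\colon H\to[0,\infty)$, put
$$M_{h,F}Z(u)=\begin{cases}\max\{p_a\cdot Z\mid a\in A(u)\text{ is $h$-greedy}\}&u\in F,\\ Z(u)&u\in H\setminus F.\end{cases}$$

**Lemma 5.5.** *Let $h$ be admissible, let $s\in S$, and let $\eta>0$. There are an admissible extension $h'$ of $h$, a finite set $F\ni s$ with $F\cup\mathrm{succ}(F)\subseteq H'$, and a number $n$ such that*
$$\big(M_{h',F}^{\,n}\,h'\big)(s)<\eta.$$

*Proof.* **Building the wall.** Put $X=V_h$, and let $\delta$ be half a margin of $h$. Choose $b>0$ with $TX-X\ge b$ on $H$. Then choose $\rho$ with
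$$0<\rho\le b/2,\qquad\rho\,\big(1+4V(s)/b\big)<\delta\eta.$$
The set $K=\{s\}\cup H\cup\mathrm{succ}(H)$ is finite, so $T_h^m0>X-\rho$ on $K$ for some $m$. Let $F\supseteq K$ be the finite set of points reachable from $K$ in at most $m$ steps. Put $W=\mathrm{succ}(F)\setminus F$.

Apply Lemma 5.3 to $W$ and $\delta$. Then apply Corollary 5.4 to $F\cup W$, with $\gamma$ so small that the value stays above $X-\rho$ on $K$. We obtain an admissible $h'$ with $F\cup W\subseteq H'$. Put $Y=V_{h'}$ and $\Delta=X-Y$. Then
$$\Delta\ge0\ \text{ on }S,\qquad\Delta\le\rho\ \text{ on }K,\qquad\Delta\ge\delta V\ \text{ on }W.$$

**A strictly decreasing potential.** Define
$$N=\Delta+\frac{4\rho}b\,(V-Y).$$
Let $u\in F$ and let $a\in A(u)$ be $h'$-greedy, so that $a(Y)=TY(u)$. We claim that
$$p_a\cdot N<N(u).\tag{2}$$
Admissibility gives $(TY-Y)(u)>0$. We also have
$$p_a\cdot(V-Y)=a(V)-a(Y)\le(V-Y)(u)-(TY-Y)(u).\tag{3}$$

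Suppose that $u\notin H$. Then $a(X)\le TX(u)=X(u)$ and $a(Y)\ge Y(u)$. Hence $p_a\cdot\Delta\le\Delta(u)$, and (2) follows from (3).

Suppose that $u\in H$. Then $X(u)=Y(u)$, and all successors of $u$ lie in $K$. Hence $p_a\cdot\Delta\le\rho$ and
$$(TY-Y)(u)\ge(TX-X)(u)-\rho\ge b/2.$$
By (3), $p_a\cdot N\le\rho+N(u)-2\rho<N(u)$. This proves (2).

**A maximum principle.** The functions $M_{h',F}^nV$ decrease to a fixpoint $Z$ of $M_{h',F}$, and $Z=V$ on $W$. Let $\beta$ be the maximum of $\delta Z-N$ on $F\cup W$, and suppose that $\beta>0$.

On $W$ we have $N\ge\delta V$, so $\beta$ is attained at some $u\in F$. Choose a greedy action $a$ with $Z(u)=p_a\cdot Z$. By (2),
$$\beta=\delta\,p_a\cdot Z-N(u)<p_a\cdot(\delta Z-N)\le\beta,$$
which is a contradiction. Therefore
$$\delta Z(s)\le N(s)\le\rho\,(1+4V(s)/b)<\delta\eta.$$
Since $h'\le V$ on $H'$, the claim holds for all large $n$. ∎

*Proof of Theorem 5.1.* Enumerate all pairs $(s,\eta)$ with $s\in S$ and $\eta\in\{1,\frac12,\frac13,\dots\}$. Starting from the empty table, apply Lemma 5.5 to each pair in turn. The union $I$ of the resulting tables is defined on all of $S$ and satisfies $(1-\varepsilon)V<I\le V$. In particular, $TI\le V$.

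Let $h',F,n$ come from the stage for $(s,\eta)$. The functions $I$ and $V_{h'}$ agree on $F\cup\mathrm{succ}(F)$. Hence $TI(s)=TV_{h'}(s)>I(s)$, and the $I$-greedy actions on $F$ are the $h'$-greedy ones.

Since $M_IV\le V$, induction on $j$ gives $M_I^jV\le M_{h',F}^jV$ on $H'$. Thus
$$M_I^nV(s)\le\frac{(M_{h',F}^n\,h')(s)}{1-\varepsilon}<\frac\eta{1-\varepsilon}.$$
The sequence $M_I^jV(s)$ is nonincreasing and $\eta$ is arbitrarily small, so the sequence tends to $0$. ∎

## 6 Determinizations from Invariants

We return to the system of $C$ and $f$, and put $S^+=\{s\mid0<V(s)<\infty\}$. Points of finite value have only finite rewards and only successors of finite value. On points of value $0$, all iterates $T^n0$ vanish. So deleting all points outside $S^+$ leaves a system on $S^+$ with the same value.

We work in this smaller system and extend all annotations by $0$. This changes neither $a(I)$ nor $p_a\cdot R$ at points of $S^+$. The condition (vc) is vacuous at the other points.

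### 6.1 One Pass

*Proof of Theorem 3.1(1).* Take $I$ from Theorem 5.1. By Lemma 2.1(4), the actions of $C_1$ on $S^+$ are the $I$-greedy ones. They satisfy $I(s)<TI(s)=a(I)$. Lemma 4.3 with $U=V$ supplies $R$ and $d$, so $\mathsf{vc}(C_1,f,I)$ holds. Theorem 4.2 and $V_0=v$ give the bound. ∎

### 6.2 Two Passes

*Proof of Theorem 3.1(2).* A *selector* $\pi$ chooses one action at each point. Let $V^\pi\le V$ be the value of the resulting system, and put
$$O_\pi=\{s\in S^+\mid V^\pi(s)=V(s)\},\qquad O=\bigcup_\pi O_\pi.$$
By Lemma 2.1(2,3), $O$ contains every entry point in $S^+$ whose value is attained by a determinization. We split the system into two.

**The inner system** lives on $O$. At $s$ it has the actions $a$ with $a(V)=V(s)$ and $\operatorname{supp}p_a\subseteq O$. For $s\in O_\pi$ and $a=\pi(s)$, we have
$$V(s)=a(V^\pi)\le a(V)\le V(s).$$
Equality forces $a(V)=V(s)$ and $\operatorname{supp}p_a\subseteq O_\pi$. So from $O_\pi$, the selector $\pi$ only ever uses inner actions. Hence the inner action sets are nonempty, and the inner system has value $V$.

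**The outer system** lives on $S^+\setminus O$. It replaces each action $a$ by the action with reward $r_a+\sum_{t\in O}p_a(t)V(t)$ and with $p_a$ restricted to $S^+\setminus O$. The restriction of $V$ is a fixpoint of its operator, so its value $V'$ is at most $V$. Extending $V'$ by $V$ on $O$ gives a function $X$ with $TX\le X$, so $V\le X$. Hence the outer system also has value $V$.

**First pass.** Let $I=V$ on $O$. On $S^+\setminus O$, let $I$ be given by Theorem 5.1 for the outer system. Then $(1-\varepsilon)V<I<TI\le V$ outside $O$. Since $I<V$ there, an action at $s\in O$ satisfies $a(I)=V(s)$ iff it is an inner action. So the first pass leaves exactly the inner actions on $O$. Elsewhere it leaves the greedy actions of the outer system.

**Second pass.** Let $J$ be given by Theorem 5.1 for the inner system, with error $\frac12$, and extend it by $0$. All actions of $C_2$ on $S^+$ have survived the first pass, so they satisfy $I(s)\le a(I)$. On $O$, they are also $J$-greedy in the inner system.

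Let $MZ(s)=\max_ap_a\cdot Z$, taken over the actions of $C_2$. The sequence $M^nV$ decreases to a fixpoint $Z$ of $M$. By the choice of $J$, we have $Z=0$ on $O$. Let $M_{\mathrm{out}}$ be the operator $M_I$ of the outer system. Outside $O$, we then have $Z\le M_{\mathrm{out}}Z$, and so $Z\le M_{\mathrm{out}}^nV\to0$.

Thus $M^nV\to0$ on $S^+$. Lemma 4.3 with $U=V$ gives $\mathsf{vc}(C_2,f,I)$. Theorem 4.2 and $\mathsf{dwp}[C_2](f)\le v$ complete the proof. ∎

### 6.3 Computing the Invariants

*Proof of Theorem 3.1(3).* The action sets are computable, and a value oracle decides $S^+$. Admissibility of a table is semidecidable relative to the oracle:

- The inequalities $h>(1-\varepsilon)V$ are confirmed by sufficiently precise upper bounds on $V$.
- By continuity, $TV_h>h$ holds on $H$ iff $T(T_h^m0)>h$ holds on $H$ for some $m$.

The remaining requirements of Lemma 5.5 are finite rational calculations. Each stage of the proof of Theorem 5.1 can therefore be carried out by a dovetailed search for $(h',F,n)$, and Lemma 5.5 guarantees that the search ends. This computes $I$ exactly. The guards of $C_1$ compare rational numbers, so they are decidable from $I$.

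Finally, the relation $V(s)>q$ is semidecidable via the iterates $T^n0$. If $V$ is finite, a halting oracle can thus test whether $V(s)=0$, and otherwise find a rational $q$ with $q<V(s)\le(1+\gamma)q$. ∎

For finite $V$, the annotations obtained for all $\varepsilon$ form a value oracle in turn, since $I\le V\le I/(1-\varepsilon)$.

**Example 6.1.** Let $C$ be computable and $f=1$. Suppose that from every point the termination probability can be made arbitrarily close to $1$. Then $V=1$, and no oracle is needed. The algorithm outputs a program with decidable guards for which $M_I^n1\to0$. All its determinizations terminate almost surely. △

### 6.4 Inherent Limits

The next two results hold for arbitrary annotations, whatever verification condition is used. In the proofs, variables that are not mentioned have value $0$.

**Proposition 6.2 (Two passes are necessary).** *There are $C$ and a bounded $f$ with a determinization that is optimal from all states, such that every single pass leaves a determinization that is not.*

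*Proof.* Take $f=[c=1]$ and
$$C=\big(c:=0\ \square\ \{c:=1\}[\tfrac n{n+1}]\{c:=2\}\big);\ \ n:=0;\ \ \mathtt{while}\ c=0\to\{\mathtt{skip}\ \square\ c:=1\}.$$
Choosing $c:=0$ and then $c:=1$ attains the value $1$. Let $i_j$ be the value of the loop annotation at the state with $c=j$.

Suppose that all determinizations of the output are optimal. Then the probabilistic branch is disabled for every $n\in\mathbb N$. This means that $i_0>(n\,i_1+i_2)/(n+1)$ for all $n$, so $i_0\ge i_1$. But then $\mathtt{skip}$ stays enabled at $c=0$, and a determinization that chooses it diverges. ∎

**Proposition 6.3 (Arbitrary thresholds and infinite values).** *There are solvable instances $(C,f,g)$ of both of the following kinds.*

1. *$f$ is bounded, and no finite sequence of passes solves the instance.*
2. *$f$ and $g$ are finite, and no finite sequence of passes solves it for $\kappa g$, for any $\kappa>0$.*

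*Proof.* Let $B=(n:=n+1\ \square\ c:=1)$ and $C=B;\ \mathtt{while}\ c=0\to\{B\}$. Take
$$f=u(n),\qquad g=[c=0\wedge n\in\mathbb N]\cdot u(n+1).$$
For (1), use $u(n)=n/(n+1)$ and $\kappa=1$. For (2), use $u(n)=\lfloor n\rfloor!$. Incrementing in the first copy of $B$ and stopping in the second meets $g$.

In every pass, both copies of $B$ receive the loop annotation as their postexpectation. They therefore always have the same guards. For all large $n$ we have $u(n)<\kappa\,u(n+1)$. If all determinizations meet $\kappa g$, then $c:=1$ must be disabled in the first copy at $c=0$ for these $n$. It is then disabled in the loop as well. So the program diverges from these states and yields $0<\kappa g$. ∎

In case (2), $\mathsf{awp}[C](f)=\infty$ when $c=0$. So the corresponding consequence of Theorem 3.1(1), for thresholds $(1-\varepsilon)g$, fails without finiteness.

**Proposition 6.4 (Computability).**

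1. *For each $\varepsilon\in(0,1)$, there are computable $C$ and bounded $f$ such that the guards of every $(1-\varepsilon)$-optimal determinization decide the halting problem.*
2. *Solvability of computable instances $(C,f,g)$ is $\Sigma^1_1$-hard. There is a computable instance in which the value at some state is attained by a determinization, but by none with hyperarithmetical guards.*

*Proof.* (1) Fix a rational $\theta\in(0,1-\varepsilon)$ and let $f=\min(z,1)$. The program chooses between $z:=\theta$ and a branch that simulates machine $e$ until it halts and then sets $z:=1$. A $(1-\varepsilon)$-optimal determinization takes the second branch iff machine $e$ halts.

(2) For a computable tree $\mathcal T\subseteq\mathbb N^{<\omega}$, take $f=[c=1]$ and the loop with guard $c=0$ and body
$$k:=k+1\ \ \square\ \ \big(w:=w^\frown k;\ k:=0;\ \mathtt{if}\ w\in\mathcal T\ \mathtt{then}\ \{c:=1\}[\tfrac12]\{\mathtt{skip}\}\ \mathtt{else}\ c:=2\big).$$
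Let $g$ be the indicator of the state where $w$ is empty and $k=c=0$. A determinization yields $1$ from this state iff the numbers it appends form an infinite branch of $\mathcal T$. Every infinite branch arises in this way, and the branch is computable from the guards.

Having an infinite branch is $\Sigma^1_1$-complete for computable trees. Moreover, some computable tree has an infinite branch but no hyperarithmetical one [13, Ch. 16]. ∎

Thus, for finite $V$, any positive error allows invariants that are computable from the halting problem, and hence definable in first-order arithmetic. For the exact guarantee of Theorem 3.1(2), even hyperarithmetical invariants do not always suffice.

## 7 Case Study: The Gambler

Consider $C_{\mathrm{bet}}$ with $f=x$. Neither lower-bound instance in [1, §6.2] certifies a constant fraction of its value $x+1$. The first requires $f$ to be bounded. The second requires the expected absolute change of the invariant in one iteration to be bounded, but a bet sends the invariant to $0$ with probability $\frac12$.

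Annotate the loop with
$$I_\ell=[c=0]\,(1-\varepsilon)(x+1)+[c\ne0]\,x,\qquad R_\ell=[c=0]\,\big(2(x+1)+2/\varepsilon\big)+[c\ne0]\,x.$$
Take $d=1$, $I_0=I_\ell$, and $R_0=R_\ell+I_\ell$. Leaving promises $x$, and betting promises $(1-\varepsilon)(x+1)$. The transformation therefore produces the loop body
$$\mathtt{if}\ x+1\ge1/\varepsilon\to\{c:=1\}\ \ \square\ \ x+1\le1/\varepsilon\to\big\{\{x:=2x+1\}[\tfrac12]\{x:=0;\ c:=1\}\big\}.$$

The first inequality of (vc) is clear. For the second, let $c=0$:

- Leaving gives $x+I_\ell\le2(x+1)\le R_\ell$.
- Betting gives $2(x+1)+1/\varepsilon+I_\ell\le R_\ell$, because its guard implies $I_\ell\le1/\varepsilon$.

For $c\ne0$ and at the entry, it holds with equality. So every determinization yields at least $(1-\varepsilon)(x+1)$ coins on average from every state with $c=0$.

## 8 Related Work

**Programmatic Strategy Synthesis.** The transformation and the synthesis problem are due to Batz et al. [1]. Verscht et al. [15] extend the approach to several objectives. They apply [1] to weighted sums and assume that optimal determinizations exist for these sums. Dräger et al. [3] synthesize permissive controllers for finite models.

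**Strategies in Countable MDPs.** Ornstein [12] proved that uniformly $(1-\varepsilon)$-optimal memoryless deterministic strategies exist when values are finite; see also [14]. Kiefer et al. [7] generalize his construction and obtain one such strategy that is optimal wherever an optimal strategy exists. These results also cover infinite branching, which ours do not.

Our stage-by-stage construction is inspired by Ornstein's. He fixes actions, whereas we fix values and must then control every strategy that is greedy for them. We know of no earlier proof of Theorem 5.1 or of its effective version. Restricting to value-preserving actions and then securing a constant fraction of the value, as in Section 6.2, is a classical route to optimal strategies [7, 12]. The condition $M^nV\to0$ is a uniform version of the *equalizing* property of Dubins and Savage [4]. Lemma 5.2 is a form of the domination principle of potential theory.

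**Lower Bounds for Loops.** Hark et al. [6] connect lower bounds with uniform integrability, and Feng et al. [5] treat divergent loops by strengthening loop guards. Definition 4.1 combines the ranking relative to an unbounded function of Kura et al. [8] with the antitone progress function of McIver et al. [10]. The diagonal sum in Lemma 4.3 follows Mertens et al. [11] and Majumdar and Sathiyanarayana [9]. Those works verify a given program or Markov chain. Here the invariant also determines the program that is to be verified.

## 9 Conclusion & Future Work

At states of finite value, the transformation of [1] needs no termination or boundedness assumption. One pass achieves any relative error, and two passes achieve the optimum wherever a determinization does. Arbitrary thresholds remain out of reach for any number of passes. It is open whether Theorem 5.1 extends to infinitely supported distributions, where the walls are no longer finite, and which classes of programs admit invariants in a decidable template language.

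## References

1. K. Batz, T. J. Biskup, J.-P. Katoen, T. Winkler. Programmatic Strategy Synthesis: Resolving Nondeterminism in Probabilistic Programs. *PACMPL* 8 (POPL), 2024. arXiv:2311.06889.
2. H. Bekić. Definable Operations in General Algebras, and the Theory of Automata and Flowcharts. *LNCS* 177, 1984.
3. K. Dräger, V. Forejt, M. Kwiatkowska, D. Parker, M. Ujma. Permissive Controller Synthesis for Probabilistic Systems. *LMCS* 11(2), 2015.
4. L. E. Dubins, L. J. Savage. *How to Gamble If You Must.* McGraw-Hill, 1965.
5. S. Feng, M. Chen, H. Su, B. L. Kaminski, J.-P. Katoen, N. Zhan. Lower Bounds for Possibly Divergent Probabilistic Programs. *PACMPL* 7 (OOPSLA1), 2023.
6. M. Hark, B. L. Kaminski, J. Giesl, J.-P. Katoen. Aiming Low Is Harder: Induction for Lower Bounds in Probabilistic Program Verification. *PACMPL* 4 (POPL), 2020.
7. S. Kiefer, R. Mayr, M. Shirmohammadi, P. Totzke. Transience in Countable MDPs. *CONCUR*, 2021. arXiv:2012.13739.
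8. S. Kura, H. Unno, T. Tsukada. Supermartingales for Unique Fixed Points: A Unified Approach to Lower Bound Verification. *PACMPL* 10 (PLDI), 2026. arXiv:2504.04132.
9. R. Majumdar, V. R. Sathiyanarayana. Sound and Complete Proof Rules for Probabilistic Termination. *PACMPL* 9 (POPL), 2025. arXiv:2404.19724.
10. A. McIver, C. Morgan, B. L. Kaminski, J.-P. Katoen. A New Proof Rule for Almost-Sure Termination. *PACMPL* 2 (POPL), 2018.
11. J.-F. Mertens, E. Samuel-Cahn, S. Zamir. Necessary and Sufficient Conditions for Recurrence and Transience of Markov Chains, in Terms of Inequalities. *J. Appl. Probab.* 15, 1978.
12. D. Ornstein. On the Existence of Stationary Optimal Strategies. *Proc. AMS* 20, 563–569, 1969.
13. H. Rogers. *Theory of Recursive Functions and Effective Computability.* McGraw-Hill, 1967.
14. J. van der Wal. On Stationary Strategies in Countable State Total Reward Markov Decision Processes. *Math. Oper. Res.* 9(2), 1984.
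15. L. Verscht, H. Mertens, K. Batz, S. Junges, B. L. Kaminski, J.-P. Katoen. Multiobjective Preexpectation Reasoning for Probabilistic Programs. arXiv:2608.13268, 2026.
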